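\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,xspace,xcolor}
\usepackage[framemethod=tikz]{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\LOCAL}{\textsf{LOCAL}\xspace}
\newcommand{\LCL}{\textsf{LCL}\xspace}
\newcommand{\MPC}{\textsf{MPC}\xspace}
\newcommand{\off}{\mathsf{off}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\lin}{\mathsf{line}}

\title{\textbf{The Full Power of Shared Randomness\\ for Locally Checkable Problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a shared random string can speed up distributed algorithms for \emph{locally checkable labeling (\LCL)} problems. Balliu et al.\ (ICALP 2025) showed that it can help: they gave an \LCL that takes $O(\log n)$ rounds of the \LOCAL model with shared randomness and $\Omega(\sqrt n)$ rounds with private randomness. This left open whether it helps algorithms that run in $o(\log n)$ rounds, and how large the advantage can be. We answer both questions:
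\begin{itemize}
\item There is an \LCL of complexity $\Theta(\log\log n)$ with shared randomness and $\Theta(\log n)$ with private randomness.
\item For every rational $p\in(0,1]$, there is an \LCL of complexity $\Theta(\log^p n)$ with shared randomness and $\Omega((n/\log n)^p)$ with private randomness. The case $p=1$ raises the earlier $\Omega(\sqrt n)$ to $\Omega(n/\log n)$. The case $p<1$ shows that the Chang--Pettie gap below $\log n$ fails with shared randomness.
\item The first separation is optimal up to a constant factor, and the others up to a polylogarithmic factor.
\item The known theorems lifting \LOCAL lower bounds to massively parallel computation require lower bounds against shared randomness. We show that this requirement cannot be dropped, even for \LCL{}s.
\end{itemize}
Thus the generic method of removing a shared seed, which simulates an exponentially larger network, is essentially the best possible.
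\end{abstract}

\section{Introduction}

This paper is about the value of a common random string in distributed graph algorithms. We compare \LOCAL algorithms in which every node tosses its own coins with algorithms in which all nodes may also read the same coins. We find that, for locally checkable problems, the second kind can be almost as much faster than the first as the known generic derandomization allows. This happens throughout the range from $\log\log n$ to $\log n$ rounds.

Our results echo an idea of Czumaj, Davies and Parter \cite{CDP21} from their study of component stability in Massively Parallel Computation (\MPC). A choice made once for the whole graph, such as an agreed seed or the value of $n$, is a computational resource: it lets an algorithm escape lower bounds that are proved by embedding its input in a much larger graph. We design problems in which this escape is the only source of speed.

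\paragraph{Background.}
In the \LOCAL model \cite{Lin92}, the nodes of an $n$-node graph communicate with their neighbors in synchronous rounds. An \LCL \cite{NS95} is a problem on bounded-degree graphs, with finitely many labels, whose solutions can be verified in $O(1)$ rounds. Write $D(n)$, $R(n)$ and $S(n)$ for its round complexity with no randomness, private randomness and shared randomness, respectively.

Much of what is known about \LCL{}s takes the form of \emph{gap theorems}. Chang, Kopelowitz and Pettie \cite{CKP19} proved that $D(n)=o(\log n)$ implies $D(n)=O(\log^*n)$. Chang and Pettie \cite{CP19} proved that an \LCL with $R(n)=o(\log n)$ is no harder than the distributed Lov\'asz Local Lemma. By \cite{FG17,RG20}, it then has $R(n)=\mathrm{poly}(\log\log n)$. So no \LCL has, say, $R(n)=\Theta(\sqrt{\log n})$. From $\log n$ upwards, complexities are dense \cite{BHK+18,BBOS18}.

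Less is known about $S(n)$. The general limit on its power comes from the derandomization of \cite{CKP19}, which also applies to a shared seed:
\begin{equation}\label{eq:derand}
D(n)\;\le\;S\bigl(2^{O(n\log n)}\bigr)\enspace.
\end{equation}
Hence $S(n)=o(\log\log n)$ implies $D(n)=O(\log^*n)$. Ghaffari, Kuhn and Uitto \cite{GKU19} extended several classical lower bounds to shared randomness, and Dhar et al.\ \cite{DKL+24} did so for whole complexity classes on regular trees.

That shared randomness helps at all for \LCL{}s was shown by Balliu et al.\ \cite{BGK+25}, whose problem has $S(n)=O(\log n)$ and $R(n)=\Omega(\sqrt n)$. In it, the nodes in each row of a grid agree on a guess for an input bit at the end of the row, and some row must guess correctly. This is the closest earlier work, and the strongest separation that we know of.

\subsection{Our aims}

Between $\log\log n$ rounds, below which \eqref{eq:derand} applies, and $\log n$ rounds, where the example of \cite{BGK+25} lies, we know of neither a gap theorem nor a separation. The proof of \cite{CP19} needs distant failures to be independent, so it says nothing here.

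\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{question}\label{q:sublog}
Does shared randomness help for any \LCL with $S(n)=o(\log n)$? Does the Chang--Pettie gap hold for $S(n)$?
\end{question}
\end{mdframed}

Even at $S(n)=O(\log n)$ the picture is incomplete, since \eqref{eq:derand} allows $R(n)$ to be linear rather than $\sqrt n$.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{question}\label{q:size}
Given $S(n)$, how large can $R(n)$ be?
\end{question}
\end{mdframed}

The sublogarithmic range also matters outside \LOCAL. The lifting theorems of \cite{GKU19,CDP21} turn a $T$-round lower bound into a conditional $\Omega(\log T)$-round lower bound for component-stable low-space \MPC algorithms. They apply when $T=O(\log^\gamma n)$ with $\gamma<1$, and they need the lower bound to hold against shared randomness.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
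\begin{question}\label{q:mpc}
For \LCL{}s, is a lower bound against private randomness enough for lifting?
\end{question}
\end{mdframed}

\subsection{Our contributions}

All our separations are instances of one construction (Theorem~\ref{thm:main}).

\paragraph{Shared randomness helps below $\log n$.}
It does so at the lowest complexity that \eqref{eq:derand} leaves open.

\begin{theorem}\label{thm:loglog}
There is an \LCL with $S(n)=\Theta(\log\log n)$ and $R(n),D(n)=\Theta(\log n)$.
\end{theorem}

\paragraph{Near-optimal separations, and no gap.}
The next theorem completes the answer to Question~\ref{q:sublog}. It also answers Question~\ref{q:size} up to a factor $O(\log^{2p}n)$, because by \eqref{eq:derand} every \LCL with $S(n)=O(\log^pn)$ has $D(n)=O((n\log n)^p)$.

\begin{theorem}\label{thm:poly}
For every rational $p\in(0,1]$, there is an \LCL with $S(n)=\Theta(\log^pn)$ and $R(n)=\Omega((n/\log n)^p)$.
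\end{theorem}

\paragraph{Lifting needs shared randomness.}
The problem of Theorem~\ref{thm:loglog} has a component-stable \MPC algorithm taking $O(\log\log\log n)$ rounds (Corollary~\ref{cor:mpc}). Lifting its private-randomness lower bound would give $\Omega(\log\log n)$ rounds. So, under the conjecture on which those theorems rest, the answer to Question~\ref{q:mpc} is negative for \LCL{}s with input labels.

\paragraph{Techniques and their origins.}
The input describes a chain of very long counters. The output must attach one bit to each counter, forced to be $0$ for some values and $1$ for others, and the bit must not change when the counter increases by one. With a shared seed, all nodes can switch the bit at the same random threshold, which the input is unlikely to contain. Only one bit has to be agreed along the chain, so the chain can be thin. This is why we can pass the square root of \cite{BGK+25}, where every guess needs its own row.

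Like \cite{CDP21}, we use $n$ and the seed as global resources, and run an algorithm on a larger graph whose identifiers are only locally unique. The random threshold is the classical solution to randomized coordinated attack \cite{VL96}. Verifying an error in a long sequence by naming one position goes back to \cite{MS72}. Space-bounded machines were used inside \LCL{}s in \cite{BHK+18,BBOS18}, and our use of the Local Lemma follows \cite{CP19}.

\paragraph{Complexity summary:}
In the table, $c\ge1$, $\beta\in(0,1)$ and $p\in(0,1]$ are arbitrary rationals, and each row is realized by an \LCL. In each row, the upper bound on the right is the one that \eqref{eq:derand} gives for \emph{every} \LCL with the complexity on the left.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
$S(n)$ & $R(n)$ and $D(n)$\\\hline
$\Theta((\log\log n)^c)$ & $\Theta(\log^c n)$\\
$2^{\Theta((\log\log n)^\beta)}$ & $2^{\Theta(\log^\beta n)}$\\
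$\Theta(\log^p n)$ & $\Omega((n/\log n)^p)$ and $O((n\log n)^p)$
\end{tabular}
\end{center}

\section{Framework}

\subsection{Discussion of the role of global choices}

Take an algorithm designed for $n$-node graphs and run it on a far larger graph $G$, in which every ball that it inspects has at most $n$ nodes. Each constraint is then violated with small probability. With private coins, distant violations are independent, and the Local Lemma gives a run with no violation at all. So the algorithm's behavior must be consistent with some solution on $G$. With a shared seed there is no such requirement. The algorithm may fail on $G$ with certainty, as long as the \emph{place} of failure is unpredictable.

We cannot simply let $G$ be unsolvable, since every instance must have a solution. Instead, a solution will choose a length $k$, the same throughout a connected graph, and will cost about $\rho(k)$ rounds for a function $\rho$ of our choice. Length $k$ will suffice on all graphs with up to about $2^{2^k}$ nodes. It will not suffice on a certain larger graph whose balls of radius $\rho(k)$ have only $O(k2^k)$ nodes. An algorithm with a shared seed can therefore take $k\approx\log\log n$, whereas one with private coins is forced to take $k\approx\log n$.

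\subsection{Problems and algorithms}

An \LCL is given by constants $\Delta$ and $r$, finite sets of input and output labels for nodes and half-edges, and a list of allowed labeled radius-$r$ neighborhoods. An \emph{instance} is any simple graph of maximum degree at most $\Delta$, not necessarily connected, with any input labeling. An output is \emph{valid} if every radius-$r$ neighborhood is allowed.

Nodes know $n$, and have port numbers and distinct identifiers from $[n^\alpha]$, for an arbitrary fixed $\alpha\ge1$. A $T$-round algorithm maps the radius-$T$ view of a node to its output. With \emph{private randomness}, each node has an independent random string, which is part of the view. With \emph{shared randomness}, all nodes also receive one common random string. Unless stated otherwise, a randomized algorithm must produce a valid output with probability at least $1-\frac1n$ on every instance. Logarithms are to base $2$.

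\subsection{Clocks and the main theorem}

\begin{definition}[\textbf{Clocks}]
A \textbf{clock} is a deterministic Turing machine with a single one-way infinite tape, initially blank, that never halts and eventually visits every cell. Let $\xi_0,\xi_1,\dots$ be its configurations. Its \textbf{running time} $\rho(k)$ is the largest $t$ such that the head is within the first $k$ cells in all of $\xi_0,\dots,\xi_t$. The clock is \textbf{smooth} if $\rho(k)\ge k$ for all $k$, and for some constant $C$,
\begin{equation}\label{eq:smooth}
\rho(k')\le C\,2^{k'-k}\rho(k)\qquad\text{for all }1\le k\le k'\enspace.
\end{equation}
\end{definition}

Real arguments of $\rho$ are rounded up. The function $\rho$ is increasing. For a smooth clock $\rho(k)=O(2^k)$, and adding a constant to $k$ changes $\rho(k)$ by at most a constant factor.

\begin{lemma}\label{lem:clocks}
For all rationals $c\ge1$, $\beta\in(0,1)$ and $p\in(0,1]$, there are smooth clocks with running times $\Theta(k^c)$, $\Theta(k^{1-\beta}2^{k^\beta})$ and $\Theta(2^{pk})$.
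\end{lemma}

\begin{proof}
For $c=1$, the machine idles for one step and then moves right forever. Otherwise, let $d(j)$ be $\lceil j^{c-1}\rceil$, $2^{\lceil j^\beta\rceil}$ or $2^{\lceil pj\rceil}$, respectively. When the machine first reaches cell $j$, it holds $j$ in binary next to that cell. It computes $d(j)$ in binary, which takes $\mathrm{polylog}(j)$ steps in the first case and $\mathrm{poly}(j)$ steps in the others, and so $O(d(j))$ steps in all cases. It counts $d(j)$ down to zero, at amortized constant cost per decrement. It then increments $j$, shifts it, and moves to cell $j+1$. This needs $O(j)$ bits, which fit in the first $j$ cells if the alphabet is large enough.

Thus $\rho(k)=\Theta(\sum_{j\le k}d(j))$, which gives the stated running times. Each stage takes at least two steps, so $\rho(k)\ge k$. In each case $\rho(k)/2^k$ is within a constant factor of a non-increasing function, so \eqref{eq:smooth} holds.
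\end{proof}

\begin{theorem}[\textbf{Shared versus private randomness}]\label{thm:main}
For every smooth clock with running time $\rho$, there is an \LCL $\Pi_\rho$ with $\Delta=6$ such that $S(n)=\Theta(\rho(\log\log n))$ and
\[
\Omega\bigl(\rho(\log n-\log\log n)\bigr)\;\le\;R(n)\;\le\;D(n)\;\le\;O\bigl(\rho(\log n+\log\log n)\bigr)\enspace.
\]
The upper bound on $S(n)$ uses $O(\log n)$ shared bits, no private bits and no identifiers. The lower bound on $R(n)$ holds even for failure probability $\frac1{30}$.
\end{theorem}

Theorems~\ref{thm:loglog} and~\ref{thm:poly}, and the table above, follow by substituting the clocks of Lemma~\ref{lem:clocks}. The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:lift}--\ref{sec:derand}.

\section{\LCL Problems from Word Labelings}\label{sec:lift}

Our problem is most easily described with labels that are words of unbounded length. In this section we lift such problems to \LCL{}s, by writing each word along a path. No promise on the input is needed: where the input is malformed, some constraints are simply switched off.

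\subsection{Basic definitions: \emph{rows}, \emph{skeletons} and \emph{word problems}}

The input gives each node a label from a finite set. It gives each edge a direction and a \emph{type} in $\{\row,0,1,\lin\}$, written on both half-edges. We ignore an edge whose halves disagree. Among the remaining edges, we also ignore $u\to v$ if $u$ has another outgoing edge of the same type, or if $v$ has another incoming edge of the same class. Here $\row$ is one class, and the other three types form the other. The surviving edges are called \emph{arcs}. They can be recognized in $O(1)$ rounds.

The arcs of type $\row$ partition the nodes into directed paths and cycles. Each such path, possibly a single node, is a \emph{row}, and its first node is its \emph{leader}. The \emph{skeleton} of the instance consists of the leaders and the arcs between them. In a skeleton, each node has at most one parent, and at most one child of each of the types $0,1,\lin$.

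Conversely, let $H$ be a skeleton and let $W\ge1$. Its \emph{thickening} $H[W]$ has a row $(v,1),\dots,(v,W)$ for each node $v$ of $H$. For each arc $u\to v$ of $H$, it has the $W$ arcs $(u,i)\to(v,i)$, of the same type. We identify $v$ with $(v,1)$, and give the other nodes a fixed default input. The maximum degree of $H[W]$ is at most $6$.

\begin{definition}[\textbf{Word problems}]
A \textbf{word problem} over a finite alphabet $\Gamma$ assigns to each skeleton node $v$ a regular language $L_v\subseteq\Gamma^+$, depending only on the input of $v$ and on whether $v$ has a parent. It assigns to each skeleton arc $u\to v$ a regular language $L_{uv}\subseteq(\Gamma\times\Gamma)^+$, depending only on the type of the arc and the inputs of $u$ and $v$.

A \textbf{solution of length $k$} consists of words $w_v\in L_v$, all of length $k$, such that $(w_u,w_v)\in L_{uv}$ for every arc $u\to v$. Here a pair of words of equal length is read as a word of pairs.
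\end{definition}

\subsection{The lifting lemma}

\begin{lemma}\label{lem:lift}
For every word problem $P$ there is an \LCL $\Pi$ with $\Delta=6$, in which each node's output includes a letter from $\Gamma\cup\{\square\}$, with the following properties.
\begin{enumerate}
\item[(a)] On any instance, suppose that all nodes know $k$, and that each leader knows its word in a solution of length $k$ on the skeleton. Then a valid output for $\Pi$ can be computed in $O(k)$ further rounds.
\item[(b)] Let $H$ be a connected skeleton, and consider a valid output on $H[W]$. Let $w_v$ consist of the letters in the row of $v$ before the first $\square$, or of all its letters if there is no $\square$. Then all $w_v$ have the same length $k\in[1,W]$. Each $w_v$ is a prefix of a word in $L_v$, and each $(w_u,w_v)$ is a prefix of a word in $L_{uv}$. If $k<W$, the words form a solution of $P$.
\end{enumerate}
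\end{lemma}

\begin{proof}
Only finitely many languages occur in $P$. Take a deterministic finite automaton for each, on disjoint sets of states, and delete the states from which no accepting state is reachable. Add one state $\off$, which every letter leads back to. From an accepting state, the letter $\square$ (or $(\square,\square)$, for the arc automata) leads to $\off$. No other transition involving $\square$ is defined.

A node $x$ outputs a letter $\sigma(x)$ and two states $q(x),q'(x)$. Write $x^-$ for the predecessor of $x$ along a $\row$ arc. The constraints are as follows, and every transition that they mention must be defined.
\begin{itemize}
\item The state $q(x)$ is reached by reading $\sigma(x)$ from the initial state for $L_x$ if $x$ is a leader, and from $q(x^-)$ otherwise.
\item Suppose that $x$ has an incoming arc $u\to x$ of type $t\ne\row$. If $u$ and $x$ are both leaders, then $q'(x)$ is reached by reading $(\sigma(u),\sigma(x))$ from the initial state for $L_{ux}$. If instead $u^-\to x^-$ is an arc of type $t$, then $q'(x)$ is reached by reading that pair from $q'(x^-)$.
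\item In all other cases, $q'(x)=\off$.
\end{itemize}
These constraints have constant radius.

For (a), the $i$-th node of a row outputs the $i$-th letter of its leader's word if $i\le k$. It obtains its states by following the above rules from the leader. A state other than $\off$ is then a state of an accepting run on $w_v$ or on $(w_u,w_v)$, so all these transitions are defined. Every other node, including those on $\row$ cycles, outputs $\square$ and sets both states to $\off$. This is legal at the $(k+1)$-th node of a row, since a run that reaches it is in an accepting state and reads $\square$ or $(\square,\square)$. It is trivially legal further on. Each node needs only its $O(k)$-neighborhood.

For (b), every automaton runs along the full length of its rows. No $L_v$ contains the empty word, so no row begins with $\square$. An arc automaton cannot read a pair containing exactly one $\square$ before it reaches $\off$. So adjacent words have the same length, and by connectivity all words do. No run enters a deleted state, which gives the statement about prefixes. If $k<W$, every automaton reads a blank after its word, and so must be in an accepting state at that point.
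\end{proof}

\section{The Counter Agreement Problem}\label{sec:problem}

Fix a smooth clock with running time $\rho$. We define a word problem $P_\rho$, and let $\Pi_\rho$ be the \LCL obtained from it by Lemma~\ref{lem:lift}.

\subsection{Counters and claims}

A \emph{counter} is a number $z=\sum_{i=0}^{m-1}z_i4^i$ with digits $z_i\in\{0,1,2,3\}$. A \emph{claim} is a triple $(i,c,d)$, where $0\le i<m$ and $c,d$ are digits. The \emph{true claim} of $z$ at $i$ is $(i,z_{i-1},z_i)$, where $z_{-1}=0$. An ordered pair of claims $(i,c,d),(i',c',d')$ is a \emph{mismatch} if $i=i'$ and
\[
d'-d\not\equiv\kappa\pmod4\enspace,\qquad\text{where }\kappa=\begin{cases}1&\text{if $i=0$ or $(c,c')=(3,0)$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:inc}
We have $z'\equiv z+1\pmod{4^m}$ if and only if there is no $i$ at which the true claims of $z$ and $z'$ form a mismatch.
\end{lemma}

\begin{proof}
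When $1$ is added to $z$, a carry enters position $i>0$ exactly when digit $i-1$ changes from $3$ to $0$. So the successor of $z$ produces no mismatch. Conversely, the absence of a mismatch determines $z'_0,z'_1,\dots$ one after another, so the successor is the only such counter.
\end{proof}

\subsection{Definition of the problem}

The input of a node $v$ is a digit $\delta(v)\in\{0,1,2,3\}$ and a flag saying whether $v$ is a \emph{start node}. We describe the labels of length $k$, and set $m=2^k$.

\paragraph{Positions.}
A \emph{position} is a word of length $k$ of one of two kinds, over disjoint alphabets. An \emph{address} is a word in $\{0,1\}^j\#^{k-j}$, for some $0\le j\le k$. An address with no $\#$ is a \emph{leaf}, and is read as an integer in $\{0,\dots,m-1\}$. A \emph{configuration} lists the contents of $k$ tape cells of the clock, exactly one of which is annotated with the head and the state.

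We define three partial maps on positions. For $t\in\{0,1\}$, the map $\phi_t$ replaces the first $\#$ of an address by $t$. The map $\phi_\lin$ sends $\#^k$ to the initial configuration $\xi_0$ on $k$ cells. It sends a configuration to its successor, provided that the head stays within the $k$ cells. In all other cases the maps are undefined.

The positions reachable from $\#^k$ form a tree $B_k$. It consists of a complete binary tree with $m$ leaves, together with the path $\#^k,\xi_0,\dots,\xi_{\rho(k)}$, which we call the \emph{line} of $B_k$.

\paragraph{Labels.}
A label is either the word $\idle^k$, or an \emph{active} label. An active label consists of a position, a bit $b$, and two claims $C^{\mathrm{in}}$ and $C^{\mathrm{out}}$. It is written on parallel tracks, over letters different from $\idle$. The position and the two indices of the claims take one track each. The bit and the four claimed digits are repeated in every letter.

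\paragraph{Constraints.}
The language $L_v$ consists of the labels, of any length $k\ge1$, that satisfy the following.
\begin{enumerate}
\item[(C1)] A start node is active, with position $\#^k$. A node that has no parent and is not a start node is idle.
\item[(C2)] If the position of $v$ is a leaf $x$, then each of its claims $(i,c,d)$ has $d=\delta(v)$ if $i=x$, and $c=\delta(v)$ if $i=x+1$.
\item[(C3)] If the position of $v$ is the leaf $m-1$, then $\delta(v)=0$ implies $b=0$, and $\delta(v)=2$ implies $b=1$.
\end{enumerate}
For an arc $u\to v$ of type $t$, the language $L_{uv}$ consists of the pairs of labels of equal length that satisfy the following.
\begin{enumerate}
\item[(C4)] Suppose that $v$ is not a start node. If $u$ is active with position $x$ and $\phi_t(x)$ is defined, then $v$ is active with position $\phi_t(x)$, and has the same bit and claims as $u$. Otherwise $v$ is idle.
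\item[(C5)] Call the arc a \emph{junction} if $t=\lin$, $v$ is a start node, and the position of $u$ is a configuration on which $\phi_\lin$ is undefined. At a junction, $u$ and $v$ are active, and either they have the same bit or $(C^{\mathrm{out}}(u),C^{\mathrm{in}}(v))$ is a mismatch.
\end{enumerate}
These languages are regular. Besides conditions on single letters, they involve only the format of a track, equality of tracks, the successor relation on binary numbers, and one application of a map $\phi_t$. A finite automaton reading the tracks in parallel can check each of these.

\subsection{An algorithm with shared randomness}

\begin{lemma}\label{lem:alg}
$\Pi_\rho$ can be solved in $O(\rho(\log\log n))$ rounds using $O(\log n)$ shared random bits, without private bits or identifiers.
\end{lemma}

\begin{proof}
All nodes set $k=\lceil\log(\log n+1)\rceil$, $m=2^k$ and $Q=4^{m-1}$, so that $Q\ge n^2$. They read from the seed a uniformly random integer $s\in[Q,2Q)$, which takes $2m-2=O(\log n)$ bits. We compute a solution of length $k$ on the skeleton.

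Give each start node the position $\#^k$, and propagate positions to non-start children for as long as (C4) prescribes. All other nodes are idle. The nodes reached from one start node form a \emph{block}. Since each node has at most one parent, blocks are disjoint. Since each node has at most one child of each type, a block contains each position of $B_k$ at most once. In particular, it has at most one incoming and one outgoing junction.

The \emph{value} of a block is the counter $z$ in which $z_i$ is the input digit of its node with position $i$, or $0$ if it has no such node. The block takes the bit
\[
b(z)=\begin{cases}1&\text{if }s\le z<s+2Q,\\0&\text{otherwise.}\end{cases}
\]
Consider a junction from a block of value $z$ to a block of value $z'$. If $z'\not\equiv z+1\pmod{4^m}$, let $i$ be the least index given by Lemma~\ref{lem:inc}. The first block takes its true claim at $i$ as $C^{\mathrm{out}}$, and the second takes its true claim at $i$ as $C^{\mathrm{in}}$. Every claim not fixed in this way is the true claim at $0$.

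Constraints (C1) and (C4) hold by construction, and (C2) holds because all claims are true. For (C3), note that $z_{m-1}=0$ means $z<Q\le s$, so $b(z)=0$. Likewise, $z_{m-1}=2$ means $2Q\le z<3Q$, so $b(z)=1$.

Constraint (C5) can fail only at a junction with $z'\equiv z+1$ and $b(z)\ne b(z')$. As $0<s<s+2Q<4^m$, this requires $z'\in\{s,s+2Q\}$. The value $z'$ does not depend on $s$, and at most one choice of $s$ satisfies this condition. So each junction fails with probability at most $1/Q$, and the total failure probability is at most $n/Q\le1/n$.

The tree $B_k$ has depth $\rho(k)+1$. A leader needs only its own block and the blocks joined to it by junctions, so it finds its label in $O(\rho(k))$ rounds. Lemma~\ref{lem:lift}(a) adds $O(k)=O(\rho(k))$ rounds.
\end{proof}

\section{Separation between Shared and Private Randomness}\label{sec:lb}

Both lower bounds use the same family of graphs. Against shared randomness we take a member that fits into $n$ nodes. Against private randomness we take an exponentially larger one.

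\subsection{Graphs that force long words}

Let $Q_k=4^{2^k-1}$. A \emph{full $k$-block of value $z$} is a copy of $B_k$, with arcs typed according to the maps $\phi_t$. Its root is its only start node, and its leaf $i$ has input digit $z_i$. Input digits that we do not specify are $0$.

Fix $W\ge2$, and let $L=\rho(W)+1$. The skeleton $H_W$ consists of the following pieces, in order:
\begin{itemize}
\item the \emph{tail}, a path of $L$ arcs of type $\lin$ from a node $a$ to a node $y$, in which $a$ is the only start node;
\item for each $k=1,\dots,W-1$, \emph{segment $k$}, a sequence of full $k$-blocks of values $0,1,\dots,2Q_k$.
\end{itemize}
An arc of type $\lin$ goes from $y$ to the root of the first block, and from the end of each block's line to the root of the next block. So the arcs of type $\lin$ form a single path starting at $a$, which we call the \emph{spine}. Let $G_W=H_W[W]$. A full $k$-block has $O(2^k)$ nodes, and therefore
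\begin{equation}\label{eq:size}
|V(G_W)|\le2^{O(2^W)}\enspace.
\end{equation}
Given an output, we call a leader \emph{idle} if its letter is $\idle$, and \emph{active} otherwise.

\begin{lemma}\label{lem:forced}
\begin{enumerate}
\item[(a)] In every valid output on $G_W$, the node $y$ is active.
\item[(b)] Let $H$ be a connected subgraph of $H_W$ containing the tail, modified so that $a$ is not a start node. In every valid output on $H[W]$, the node $y$ is idle.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $k$ be the common length of the words, as in Lemma~\ref{lem:lift}(b). Suppose that $k<W$, so that the words form a solution of $P_\rho$, and consider segment $k$. By (C1) and (C4), each node of each block has its intended position, and the bit and claims are constant within a block. All leaves are present, so by (C2) the claims are true, except possibly for the unused digit $c$ of a claim with index $0$.

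The arcs between consecutive blocks of the segment are junctions. The values increase by one, so by Lemma~\ref{lem:inc} no junction has a mismatch. By (C5), all blocks of the segment have the same bit. But the first has leading digit $0$ and the last has leading digit $2$, which contradicts (C3). Hence $k=W$.

The words are now only known to be prefixes of legal labels, and different constraints may use different extensions. Let $a=v_0,v_1,\dots,v_L=y$ be the tail. By (C1), the word of $v_0$ is active, with position track $\#^W$. A position that begins with $\#$ consists of $\#$ only. So in any extension satisfying (C4), $v_1$ is active with the initial configuration, and its position track is $\xi_0$ restricted to $W$ cells.

Suppose that $v_{t+1}$ is active with position track $\xi_t$, restricted to $W$ cells, for some $t<\rho(W)$. Any extension of this track is a configuration with exactly one head, and that head lies in the first $W$ cells. By the definition of $\rho$, it is still there after one more step. So $\phi_\lin$ is defined on every extension, and (C4) makes $v_{t+2}$ active with position track $\xi_{t+1}$, restricted to $W$ cells. By induction, $y=v_{\rho(W)+1}$ is active.

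For (b), the node $a$ is idle by (C1). A label that begins with $\idle$ is the idle label, so by (C4) each subsequent node of the tail is idle too.
\end{proof}

The \emph{level} of a spine node is its distance from $a$ along the spine. The nodes of a binary tree take the level of its root, and the nodes of a row take the level of its leader. Adjacent nodes of $G_W$ have levels differing by at most $1$. In particular, $a$ and $y$ are at distance $L$.

\subsection{The lower bound for shared randomness}

\begin{lemma}\label{lem:shared}
$\Pi_\rho$ has $S(n)=\Omega(\rho(\log\log n))$.
\end{lemma}

\begin{proof}
Let $n$ be large, and take the largest $W$ for which $G_W$ has at most $n$ nodes. By \eqref{eq:size}, $W\ge\log\log n-O(1)$. Pad $G_W$ to $n$ nodes with isolated nodes, and form a second instance by clearing the start flag of $a$. An algorithm with fewer than $L$ rounds has the same output distribution at $y$ in both instances. By Lemma~\ref{lem:forced}, it fails on one of them with probability at least $\frac12$.
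\end{proof}

\subsection{The lower bound for private randomness}

For $j\ge0$, let \emph{slab} $V_j$ be the set of nodes of $G_W$ whose levels lie in $[jL,(j+1)L)$. Although $G_W$ is doubly exponential in $W$, its slabs are small.

\begin{lemma}\label{lem:slab}
Every slab has at most $c_0W2^W$ nodes, where $c_0$ depends only on the clock.
\end{lemma}

\begin{proof}
We count skeleton nodes, and then multiply by $W$. A slab contains at most $L$ spine nodes, together with the binary trees of the blocks whose roots it contains. All these blocks, except possibly the last, have their whole line in the slab. A $k$-block has more than $\rho(k)$ nodes on its line and fewer than $2^{k+1}$ nodes in its binary tree. By \eqref{eq:smooth}, the ratio $2^{k+1}/\rho(k)$ is at most $C2^{W+1}/\rho(W)$. So the number of skeleton nodes is at most
\[
L+L\cdot\frac{C2^{W+1}}{\rho(W)}+2^{W+1}=O(2^W)\enspace,
\]
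since $L=\rho(W)+1=O(2^W)$.
\end{proof}

We use the symmetric Lov\'asz Local Lemma \cite{EL75,AS16}. It states that, with positive probability, none of a finite set of events occurs, provided that each has probability at most $q$, each is mutually independent of all but $d$ of the others, and $\mathrm{e}q(d+1)\le1$.

\begin{lemma}\label{lem:private}
Every algorithm for $\Pi_\rho$ with private randomness and failure probability at most $\frac1{30}$ takes $\Omega(\rho(\log n-\log\log n))$ rounds.
\end{lemma}

\begin{proof}
Let $n$ be large, and take the largest $W$ with $c_0W2^W\le\lfloor n/3\rfloor$. Then $W\ge\log n-\log\log n-O(1)$. Let $r$ be the checking radius of $\Pi_\rho$. Suppose that $\mathcal A$ is such an algorithm for $n$-node graphs, running in $T$ rounds with $T+r\le L-2$. We derive a contradiction, which proves the lemma.

\paragraph{Running $\mathcal A$ on $G_W$.}
Fix a port numbering of $G_W$. Take three disjoint subsets of $[n]$ of size $\lfloor n/3\rfloor$, and give the nodes of $V_j$ distinct identifiers from subset number $j\bmod3$. This is possible by Lemma~\ref{lem:slab}. Give every node an independent random string, and run $\mathcal A$ on $G_W$, telling it that the graph has $n$ nodes.

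Let $F_j$ be the subgraph induced by $V_{j-1}\cup V_j\cup V_{j+1}$, where a nonexistent slab is empty. Renumber the ports at the nodes that lose an edge, and pad $F_j$ to $n$ nodes with isolated nodes that take the unused identifiers in $[n]$. Then $F_j$ is a legal $n$-node instance. A node that loses an edge is at distance at least $L$ from $V_j$. So every node of $V_j$ has the same radius-$(T+r)$ view in $F_j$ as in $G_W$. In particular, the run on $G_W$ is well defined.

\paragraph{The bad events.}
Let $\mathcal E_j$ be the event that, in the run on $G_W$, the constraint at some node of $V_j$ is violated. By the correctness of $\mathcal A$ on $F_j$, we have $\Pr[\mathcal E_j]\le\frac1{30}$.

Let $\mathcal Y$ be the event that $y$ is active in the run on $G_W$. Note that $a\in V_0$ and $y\in V_1$. Let $F_1'$ be $F_1$ with the start flag of $a$ cleared. Since $T<L$, the node $y$ has the same radius-$T$ view in $F_1'$ as in $G_W$. By Lemma~\ref{lem:forced}(b) and the correctness of $\mathcal A$ on $F_1'$, we have $\Pr[\mathcal Y]\le\frac1{30}$.

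\paragraph{Applying the Local Lemma.}
Replace $\mathcal E_1$ by $\mathcal E_1\cup\mathcal Y$. Each $\mathcal E_j$ now has probability at most $\frac1{15}$, and is determined by the random strings in $V_{j-1}\cup V_j\cup V_{j+1}$. So it is mutually independent of all but four of the other events. Since $\mathrm e\cdot\frac1{15}\cdot5<1$, with positive probability none of the events occurs. The output is then valid on $G_W$, and $y$ is idle. This contradicts Lemma~\ref{lem:forced}(a).
\end{proof}

Lemma~\ref{lem:private} also shows that the seed length in Lemma~\ref{lem:alg} is optimal up to a constant factor. Suppose that an algorithm uses at most $\log n-5$ shared bits and fails with probability at most $\frac1n$. Conditioned on any one value of these bits, it is an algorithm with private randomness that fails with probability at most $\frac1{32}$. So Lemma~\ref{lem:private} applies to it.

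\section{General Derandomization and Consequences for \MPC}\label{sec:derand}

It remains to prove \eqref{eq:derand}. The argument is that of \cite{CKP19}, whose \MPC version appears in \cite{CDP21}. We include it to confirm that it covers a shared seed.

\begin{lemma}[Implicit in \cite{CKP19}]\label{lem:derand}
For every \LCL there is a constant $c_1$ such that $D(n)\le S(N)$ for all $n\ge2$, where $N=2^{\lceil c_1n\log n\rceil}$.
\end{lemma}

\begin{proof}
There are $2^{O(n\log n)}$ instances on $n$ nodes, counting identifiers, ports and inputs. Choose $c_1$ so that there are fewer than $N$, and so that $N\ge n$. Take an $S(N)$-round algorithm for $N$-node graphs. We may assume that it uses only the shared string, since a node can read its private bits from a part of that string determined by its identifier.

Pad each $n$-node instance to $N$ nodes with isolated nodes. The algorithm fails on each padded instance with probability at most $1/N$. So some value of the shared string succeeds on all of them. Fixing that value gives a deterministic algorithm for $n$-node graphs.
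\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:alg} and~\ref{lem:shared} determine $S(n)$, and Lemma~\ref{lem:private} gives the lower bound on $R(n)$. For $N$ as in Lemma~\ref{lem:derand}, we have $\log\log N=\log n+\log\log n+O(1)$. So $D(n)\le S(N)=O(\rho(\log n+\log\log n))$.
\end{proof}

We finish with Question~\ref{q:mpc}. A low-space \MPC algorithm runs on polynomially many machines with $n^{\varphi}$ words each, for a constant $\varphi<1$. In the sense of \cite{CDP21}, it is \emph{component-stable} if the output at a node is a function of that node, the topology and identifiers of its component, $n$, the maximum degree, and the shared seed. We regard input labels as part of the component.

\begin{corollary}\label{cor:mpc}
There is an \LCL with $R(n)=\Omega(\log n)$ that has a randomized component-stable low-space \MPC algorithm running in $O(\log\log\log n)$ rounds.
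\end{corollary}

\begin{proof}
Take $\Pi_\rho$ with $\rho(k)=k$. The algorithm of Lemma~\ref{lem:alg} inspects balls of radius $O(\log\log n)$, which have $\mathrm{polylog}(n)$ nodes. By repeatedly doubling the radius, we collect each ball on a machine in $O(\log\log\log n)$ rounds. We broadcast $n$ and the $O(\log n)$-bit seed in $O(1)$ rounds, and simulate the algorithm. The output at a node depends only on its ball, $n$ and the seed.
\end{proof}

This problem needs more than $\sqrt{\log n}$ rounds with private randomness. If such a bound could be lifted, the problem would need $\Omega(\log\log n)$ rounds of component-stable \MPC, assuming the conjecture of \cite{GKU19,CDP21} that telling one cycle from two takes $\Omega(\log n)$ rounds. Corollary~\ref{cor:mpc} shows that it does not.

\section{Conclusions}

We have shown that shared randomness starts to help for \LCL{}s at $\Theta(\log\log n)$ rounds, and that from there up to $\Theta(\log n)$ rounds it can help essentially as much as Lemma~\ref{lem:derand} allows. The cause is a difference in what correctness implies. An algorithm with private coins must be consistent with solutions on graphs far larger than its input, while an algorithm with a shared seed need not be.

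Two questions remain. For $S(n)=\Theta(\log^pn)$, our bounds on the largest possible $R(n)$ differ by a polylogarithmic factor. More substantially, our construction compares words along parallel paths, and so relies on cycles. We do not know whether some \LCL on trees has $S(n)=o(\log n)$ and $R(n)=\Omega(\log n)$.

\begin{thebibliography}{BHK+18}

\bibitem[AS16]{AS16}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem[BBOS18]{BBOS18}
A.~Balliu, S.~Brandt, D.~Olivetti, and J.~Suomela.
Almost global problems in the LOCAL model. In \emph{DISC}, 2018.

\bibitem[BGK+25]{BGK+25}
A.~Balliu, M.~Ghaffari, F.~Kuhn, A.~Modanese, D.~Olivetti, M.~Rabie, J.~Suomela, and J.~Uitto.
Shared randomness helps with local distributed problems. In \emph{ICALP}, 2025.

\bibitem[BHK+18]{BHK+18}
A.~Balliu, J.~Hirvonen, J.~H. Korhonen, T.~Lempi\"ainen, D.~Olivetti, and J.~Suomela.
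New classes of distributed time complexity. In \emph{STOC}, 2018.

\bibitem[CDP21]{CDP21}
A.~Czumaj, P.~Davies, and M.~Parter.
Component stability in low-space massively parallel computation. In \emph{PODC}, 2021.

\bibitem[CKP19]{CKP19}
Y.-J. Chang, T.~Kopelowitz, and S.~Pettie.
An exponential separation between randomized and deterministic complexity in the LOCAL model. \emph{SIAM Journal on Computing}, 48(1), 2019.

\bibitem[CP19]{CP19}
Y.-J. Chang and S.~Pettie.
A time hierarchy theorem for the LOCAL model. \emph{SIAM Journal on Computing}, 48(1), 2019.

\bibitem[DKL+24]{DKL+24}
A.~Dhar, E.~Kujawa, H.~Lievonen, A.~Modanese, M.~Muftuoglu, J.~Studen\'y, and J.~Suomela.
Local problems in trees across a wide range of distributed models. In \emph{OPODIS}, 2024.

\bibitem[EL75]{EL75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, 1975.

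\bibitem[FG17]{FG17}
M.~Fischer and M.~Ghaffari.
Sublogarithmic distributed algorithms for Lov\'asz local lemma, and the complexity hierarchy. In \emph{DISC}, 2017.

\bibitem[GKU19]{GKU19}
M.~Ghaffari, F.~Kuhn, and J.~Uitto.
Conditional hardness results for massively parallel computation from distributed lower bounds. In \emph{FOCS}, 2019.

\bibitem[Lin92]{Lin92}
N.~Linial.
Locality in distributed graph algorithms. \emph{SIAM Journal on Computing}, 21(1), 1992.

\bibitem[MS72]{MS72}
A.~R. Meyer and L.~J. Stockmeyer.
The equivalence problem for regular expressions with squaring requires exponential space. In \emph{Symposium on Switching and Automata Theory}, 1972.

\bibitem[NS95]{NS95}
M.~Naor and L.~Stockmeyer.
What can be computed locally? \emph{SIAM Journal on Computing}, 24(6), 1995.

\bibitem[RG20]{RG20}
V.~Rozho\v{n} and M.~Ghaffari.
Polylogarithmic-time deterministic network decomposition and distributed derandomization. In \emph{STOC}, 2020.

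\bibitem[VL96]{VL96}
G.~Varghese and N.~A. Lynch.
A tradeoff between safety and liveness for randomized coordinated attack. \emph{Information and Computation}, 128(1), 1996.

\end{thebibliography}

\end{document}
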